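\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\comp}{\operatorname{comp}}

\begin{document}

\title{A short proof that weighted diamonds embed into all
$n$-dimensional Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ostrovskii and Randrianantoanina proved that the weighted diamond
graphs $W_n$ embed with uniformly bounded distortion into all Banach
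spaces of dimension $\exp(c(\log\log|W_n|)^2)$, and that this cannot
be explained by metric compositions of equilateral and
low-dimensional Euclidean spaces. We give short self-contained proofs
of both statements.

The embedding is a random sum of piecewise linear functions, and the
only fact about the target that it uses is the scaling of volume. It
works in dimension $n\approx\frac12\log_2|W_n|$, which is optimal up
to a constant factor. The same proof applies to the more general
graphs called corals.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is a question asked by G.~Schechtman in 2013
and recorded in \cite{OR16}.

\begin{problem}\label{P:All}
Given a large constant $K$, which metric spaces can be embedded with
distortion at most $K$ into every Banach space of dimension $k$?
\end{problem}

A map $f$ from $(M,d_M)$ to $(Y,d_Y)$ has {\it distortion} at most
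$K$, or is a {\it $K$-embedding}, if for some $h>0$
\[
h\,d_M(x,y)\le d_Y(f(x),f(y))\le Kh\,d_M(x,y)\qquad(x,y\in M).
\]
All Banach spaces are regarded as real, and $B_X$ is the closed unit
ball of $X$. There are three classical sources of examples for
Problem~\ref{P:All}.

\begin{itemize}
\item[{\bf (A)}] Spaces which embed well into a Euclidean space of
dimension proportional to $\log k$, by the Dvoretzky theorem in
Milman's form \cite{Mil71}.

\item[{\bf (B)}] {\it Equilateral} spaces, in which all nonzero
distances are the same. These may have exponentially many points, by
a volume argument.

\item[{\bf (C)}] Metric compositions \cite{BLMN05} of the spaces in
{\bf (A)} and {\bf (B)}, with suitable parameters; see
\cite[Corollary~2.13]{OR16}.
\end{itemize}

\begin{problem}[Schechtman]\label{P:New}
Is there an example for Problem~\ref{P:All} that does not come from
{\bf (A)}--{\bf (C)}?
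\end{problem}

Ostrovskii and Randrianantoanina \cite{OR16} showed that the weighted
diamonds $W_n$ of \cite{Ost14} are such an example. Their main result
has two parts.\footnote{We use the numbering of the arXiv version of
\cite{OR16}. The range $(1/2,1)$ given there in Corollary~3.22 is
that of $\la=\frac12+\varepsilon$, not of $\varepsilon$.} First, the
spaces $W_n$ embed with uniformly bounded distortion into all Banach
spaces of dimension at least $\exp(c(\log\log|W_n|)^2)$
\cite[Corollary~3.22]{OR16}. Second, they do not embed with uniformly
bounded distortion into compositions of the corresponding classical
examples \cite[Theorem~3.18]{OR16}. The proof of the first part
places the generations of vertices in consecutive blocks of a basic
sequence, and obtains the lower estimate from a description of
shortest paths and a case analysis. A theorem of Szarek and
Tomczak-Jaegermann \cite{ST09} then supplies the basic sequence.

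Our purpose is to give a simpler proof. In
Section~\ref{S:Embedding} we attach an independent random point of
$B_X$ to every vertex at every scale, interpolate linearly, and add
up the scales. The resulting map is always Lipschitz. For any two
vertices, one of the random points occurs in the difference of their
images with a coefficient comparable to their distance, and so this
difference is unlikely to be small. Since the scales need not be kept
in separate subspaces, no basis and no structure theorem is needed.
The argument also lowers the dimension to the optimal order
$\log|W_n|$, a bound we have not seen in the literature.

The ingredients are familiar. Placing a new vertex near the midpoint
of its parents is the construction of \cite{Ost14,OR16}. Displacing
the old vertices as well, at every step, is Voss's method of
successive random additions for simulating fractional Brownian motion
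\cite{Vos85}. Summing over scales, with geometric series for the
upper estimate and a single scale for the lower one, goes back to
Assouad \cite{Ass83}. Randomized embeddings of this type into
Euclidean spaces appear in \cite[Section~5]{LMN05} and \cite{NN12},
and the union bound over pairs is as in \cite{JL84}. Random points of
the unit ball of an arbitrary normed space were used in \cite{ABV98}
to study separated sets. Altschuler, Dodos, Tikhomirov and Tyros
\cite{ADTT25} used sums of such points, with much finer probabilistic
estimates, to realize trees as intersection graphs of balls.

Section~\ref{S:Prelim} contains two volume estimates and the
definition of composition. In Section~\ref{S:Diamonds} we prove both
parts of the main result. In Section~\ref{S:Corals} we note that the
embedding applies without change to the corals of \cite{OR16}.

\section{Volume estimates and metric compositions}\label{S:Prelim}

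\subsection{Two volume estimates}

Both lemmas are standard. They use only that, in a $k$-dimensional
Banach space $X$, a ball of radius $t$ has $t^k$ times the volume of
$B_X$.

\begin{lemma}\label{L:SmallBall}
Let $\xi$ be uniformly distributed in $B_X$, and let $Z$ be a random
vector in $X$ independent of $\xi$. Then
$\Prob(\|a\xi+Z\|\le at)\le t^k$ for all $a,t>0$.
\end{lemma}

\begin{proof}
For fixed $Z$, the event says that $\xi$ lies in the ball of radius
$t$ centered at $-Z/a$.
\end{proof}

\begin{lemma}\label{L:Packing}
If an equilateral space with $N$ points has a $K$-embedding into $X$,
then $N\le(2K+1)^k$.
\end{lemma}

\begin{proof}
Rescale so that the distances between the images lie in $[1,K]$. The
open balls of radius $\frac12$ around the images are disjoint and lie
in a ball of radius $K+\frac12$.
\end{proof}

\subsection{Metric compositions}

\begin{definition}[\cite{BLMN05}]\label{D:Comp}
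Fix $\beta\ge1$. Let $M$ be a finite metric space, let
$\{N_z\}_{z\in M}$ be disjoint finite metric spaces, called {\it
blocks}, and let $s>0$ satisfy
\begin{equation}\label{E:Gap}
s\,d_M(z,z')\ge\beta\max_{w\in M}\diam N_w\qquad(z\ne z').
\end{equation}
The {\it composition} of $M$ with these blocks is the union of the
blocks, in which each block keeps its metric and every point of $N_z$
is at distance $s\,d_M(z,z')$ from every point of $N_{z'}$,
$z\ne z'$.

For a class $\M$ of finite metric spaces, $\comp_\beta(\M)$ consists
of the spaces obtained from $\M$ in finitely many steps, each step
being a composition of some $M\in\M$ with blocks isometric to spaces
already obtained.
\end{definition}

In the terminology of \cite{BLMN05,OR16}, condition \eqref{E:Gap}
describes the $\beta'$-compositions with $\beta'\ge\beta$.

\section{Weighted diamond graphs}\label{S:Diamonds}

From now on $\la\in(\frac12,1)$ is fixed.

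\begin{definition}[\cite{GNRS04,Ost14}]\label{D:W}
The {\it diamond} $D_0$ is a single edge. To form $D_j$, replace each
edge of $D_{j-1}$ by two paths of two edges joining its ends, each
with a new middle vertex. Write $V_j$ for the vertex set of $D_j$.
The {\it weighted diamond} $W_n$ has vertex set $V_n$ and contains
the edges of all of $D_0,\dots,D_n$. An edge of $D_j$ has {\it level}
$j$ and length $\la^j$. The shortest path metric of $W_n$ is denoted
by $d$.
\end{definition}

As $D_j$ has $4^j$ edges, $|W_n|=(2\cdot4^n+4)/3$, and so
$2^n\le|W_n|\le4^n$ for $n\ge1$.

A vertex $v\in V_j\setminus V_{j-1}$ is said to have {\it generation}
$j$. The ends $v',v''$ of the edge from which it arose are its {\it
parents}. For $1\le j\le n$ we have:

\begin{itemize}
\item[{\bf (P1)}] A vertex $v$ of generation $j$ is joined by edges
of level $j$ to its parents $v',v''\in V_{j-1}$. The parents either
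coincide or are joined by an edge of level $j-1$.

\item[{\bf (P2)}] Every edge of level $j$ joins a vertex of
generation $j$ to one of its parents.
\end{itemize}

Coinciding parents will occur only in Section~\ref{S:Corals}. The
following theorem is proved in Section~\ref{S:Embedding}.

\begin{theorem}\label{T:Main}
Let $A=\dfrac{8\la}{(2\la-1)(1-\la)^2}$. For all $n,k\ge1$, the space
$W_n$ embeds into every $k$-dimensional Banach space with distortion
at most $A\,|W_n|^{2/k}$.
\end{theorem}

Since $|W_n|^{2/n}\le16$, passing to an $n$-dimensional subspace
gives the following.

\begin{corollary}\label{C:Main}
The space $W_n$ embeds with distortion at most $16A$ into every
Banach space of dimension at least $n$.
\end{corollary}

Because $n\le\log_2|W_n|$, this contains
\cite[Corollary~3.22]{OR16}. It also contains
\cite[Theorem~3.19]{OR16}, which treats spaces of dimension at least
$\frac12(\log_2|W_n|)^2$ having a basis with bounded constant.

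\subsection{Weighted diamonds do not come from the classical
examples}\label{S:NotComp}

This subsection is independent of the next one. Its two ideas, large
equilateral subsets and connectedness by the shortest edges, are
taken from \cite[Lemma~3.13 and Proposition~3.16]{OR16}. We combine
them in a single argument.

\begin{lemma}\label{L:Vm}
Let $1\le m\le n$. The subset $V_m$ of $W_n$ has smallest nonzero
distance $\la^m$, has diameter at least $1$, and contains an
equilateral set of $2^m$ points.
\end{lemma}

\begin{proof}
In $W_j$, a vertex of generation $j$ is adjacent only to its parents,
and the route through it, of length $2\la^j$, is longer than the edge
of length $\la^{j-1}$ between them. Hence $W_{j-1}$ is isometrically
contained in $W_j$. So distances in $V_m$ may be computed in $W_m$,
whose shortest edges have length $\la^m$, and the two points of $V_0$
are at distance $1$. A point of $V_0$ has $2^m$ neighbors in $D_m$.
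They all have generation $m$, so they are pairwise nonadjacent in
$W_m$, and any two of them are at distance exactly $2\la^m$.
\end{proof}

\begin{remark}
By Lemmas~\ref{L:Packing} and~\ref{L:Vm}, a $K$-embedding of $W_n$
into any $k$-dimensional space satisfies $2^n\le(3K)^k$, and so
$K\ge\frac13|W_n|^{1/(2k)}$. Thus the dimension in
Corollary~\ref{C:Main} and the exponent in Theorem~\ref{T:Main} are
optimal up to constant factors.
\end{remark}

Let $\M_{k,C}$ be the class of finite metric spaces which either are
equilateral or have a $C$-embedding into some Banach space of
dimension at most $k$.

\begin{theorem}\label{T:NotComp}
Let $\beta,C,k\ge1$, $n\ge2$ and $m=\lfloor n/2\rfloor$. If $W_n$ has
a $K$-embedding into a member of $\comp_\beta(\M_{k,C})$, then
\[
K\ge\min\left\{\la^{-m},\ \frac{2^{m/k}-1}{2C}\right\}.
\]
In particular, $K\to\infty$ as $n\to\infty$ if $C$ is fixed and
$k=o(n)$.
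\end{theorem}

The case of Euclidean spaces of dimension $k=O((\log n)^2)$ is
\cite[Theorem~3.18]{OR16}.

\begin{proof}
Suppose that $K<\la^{-m}$. Among the members of
$\comp_\beta(\M_{k,C})$ admitting a $K$-embedding $\phi$ of $W_n$,
choose one, $Y$, which is obtained in the fewest steps. Let $h>0$ be
such that $h\,d(x,y)\le d_Y(\phi(x),\phi(y))\le Kh\,d(x,y)$.

We claim that $V_m$ has a $K$-embedding into some $M\in\M_{k,C}$.
This is clear if $Y\in\M_{k,C}$. Otherwise $Y$ is a composition of
some $M\in\M_{k,C}$ with blocks $N_z$, and by minimality no block
contains $\phi(W_n)$. Since $D_n$ is connected, the ends of some edge
of level $n$ are mapped to different blocks. By \eqref{E:Gap}, every
block then has diameter at most $Kh\la^n<h\la^m$. By
Lemma~\ref{L:Vm}, distinct points of $V_m$ are therefore mapped to
distinct blocks. Sending $x\in V_m$ to the index $z\in M$ of the
block containing $\phi(x)$ proves the claim.

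The ratio of the largest to the smallest nonzero distance in $V_m$ is
at least $\la^{-m}>K$, so $M$ is not equilateral. Hence $V_m$ has a
$CK$-embedding into a Banach space of dimension at most $k$, and
Lemmas~\ref{L:Packing} and~\ref{L:Vm} give $2^m\le(2CK+1)^k$.
\end{proof}

\subsection{Embeddings of weighted diamonds into arbitrary Banach
spaces}\label{S:Embedding}

Fix $n$ and a Banach space $X$ of dimension $k$. For $0\le m\le n$
put
\[
r_m=\la^{m+1}+\dots+\la^n,\qquad\text{so that } r_n=0.
\]
We extend a function $g:V_m\to X$ to a function $\tilde g:V_n\to X$,
one generation at a time, by the rule
\begin{equation}\label{E:Midpoint}
\tilde g(v)=\tfrac12\bigl(\tilde g(v')+\tilde g(v'')\bigr)
\qquad(v\in V_n\setminus V_m).
\end{equation}

\begin{lemma}\label{L:Interp}
Let $g:V_m\to B_X$.
\begin{itemize}
\item[{\bf (i)}] If $xy$ is an edge of level $j$, then
$\|\tilde g(x)-\tilde g(y)\|\le2\min\{1,2^{m-j}\}$.

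\item[{\bf (ii)}] For each $x\in V_n$, the vector $\tilde g(x)$ is a
convex combination of the values of $g$ on a set
$S_m(x)\subseteq V_m$ of at most two vertices, each within distance
$r_m$ of $x$. The set and the coefficients do not depend on $g$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf (i)} All values of $\tilde g$ lie in $B_X$, which settles the
case $j\le m$. If $j>m$, then by {\bf (P2)} we may write the edge as
$vv'$ with $v$ of generation $j$, and
\[
\tilde g(v)-\tilde g(v')
=\tfrac12\bigl(\tilde g(v'')-\tilde g(v')\bigr).
\]
By {\bf (P1)}, this is either zero or half of the increment of
$\tilde g$ along an edge of level $j-1$. The estimate follows by
induction on $j$.

{\bf (ii)} For $j=n,n-1,\dots,m$ we write $\tilde g(x)$ as a convex
combination of the values of $\tilde g$ on a set
$S_j(x)\subseteq V_j$ which lies within distance $r_j$ of $x$, and
which is either one vertex or the two ends of an edge of level $j$.
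Start with $S_n(x)=\{x\}$, and let $j>m$. By {\bf (P2)}, either
$S_j(x)$ is a single vertex of $V_{j-1}$, which we keep, or it
consists of a vertex $v$ of generation $j$ and possibly one parent of
$v$. In the second case, substituting \eqref{E:Midpoint} gives a
convex combination over $S_{j-1}(x)=\{v',v''\}$. By {\bf (P1)}, this
set has the required form and lies within distance
$r_j+\la^j=r_{j-1}$ of $x$. None of these steps depends on $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Let $\xi_m(v)$, where $0\le m\le n$ and $v\in V_m$, be independent
random vectors uniformly distributed in $B_X$. Extend each
$\xi_m:V_m\to B_X$ by \eqref{E:Midpoint}, and put
\[
f=\sum_{m=0}^n\la^m\,\tilde\xi_m .
\]

{\it Upper estimate.} If $xy$ is an edge of level $j$, then
Lemma~\ref{L:Interp}{\bf (i)} gives
\[
\|f(x)-f(y)\|\le2\sum_{m\le j}\la^m2^{m-j}+2\sum_{m>j}\la^m
\le2\la^j\left(\frac{2\la}{2\la-1}+\frac{\la}{1-\la}\right)=L\la^j,
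\]
where $L=\frac{2\la}{(2\la-1)(1-\la)}$. Since $d$ is a shortest path
metric, $f$ is always $L$-Lipschitz.

{\it Lower estimate.} Fix $x\ne y$, and let $m$ be the smallest index
with $2r_m<d(x,y)$; it exists because $r_n=0$. If $m\ge1$, then
$d(x,y)\le2r_{m-1}$. If $m=0$, then $d(x,y)\le1+2r_0$, since every
vertex is within distance $r_0$ of $V_0$. In both cases
$d(x,y)\le2\la^m/(1-\la)$.

By the choice of $m$, the sets $S_m(x)$ and $S_m(y)$ are disjoint.
Some $v\in S_m(x)$ has coefficient at least $\frac12$ in
$\tilde\xi_m(x)$, and $\xi_m(v)$ does not occur in $\tilde\xi_m(y)$.
Therefore
\[
f(x)-f(y)=a\,\xi_m(v)+Z,\qquad
a\ge\frac{\la^m}{2}\ge\frac{1-\la}{4}\,d(x,y),
\]
where $a$ and $v$ are not random, and $Z$ is a fixed linear
combination of the other random vectors. Lemma~\ref{L:SmallBall} with
$t=|W_n|^{-2/k}$ gives
\[
\Prob\left(\|f(x)-f(y)\|\le\frac{(1-\la)t}{4}\,d(x,y)\right)
\le\frac1{|W_n|^{2}}.
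\]
There are fewer than $|W_n|^2/2$ pairs $\{x,y\}$, so with probability
greater than $\frac12$ none of these events occurs. In that case the
distortion of $f$ is at most
$\frac{4L}{(1-\la)t}=A\,|W_n|^{2/k}$.
\end{proof}

\section{Corals}\label{S:Corals}

\begin{definition}[{\cite[Definition~4.1]{OR16}}]
A {\it coral} $G_n$ is built from a single edge, of level $0$ and
length $1$, in $n$ steps. At step $j$ one adds $N_j\ge1$ vertices of
generation $j$. Each of them is joined, by edges of level $j$ and
length $\la^j$, either to one older vertex or to both ends of an edge
of level $j-1$. We put $N_0=2$ and give $G_n$ its shortest path
metric.
\end{definition}

\begin{theorem}\label{T:Corals}
Every coral $G_n$ embeds into every $k$-dimensional Banach space with
distortion at most $A\,|G_n|^{2/k}$. In particular, it embeds with
distortion at most $16A$ into every Banach space of dimension at
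least $\log_4|G_n|$.
\end{theorem}

\begin{proof}
Let $V_j$ be the set of vertices present after step $j$. The parents
of a new vertex $v$ are the older vertices to which it is attached,
with $v'=v''$ if there is only one. Then {\bf (P1)} and {\bf (P2)}
hold, and $V_0$ consists of the ends of the only edge of level $0$.
Section~\ref{S:Embedding} uses no other property of the graph.
\end{proof}

\begin{remark}
In \cite[Theorem~4.3]{OR16} the target is required to contain a basic
sequence of length $\ell=\ell_0+\dots+\ell_n$, for certain integers
$\ell_j\ge1$ with $4^{\ell_j}\ge N_j$, and the distortion depends on
its basis constant. Since
\[
|G_n|=\sum_{j=0}^nN_j\le\sum_{j=0}^n4^{\ell_j}
\le\prod_{j=0}^n4^{\ell_j}=4^\ell,
\]
Theorem~\ref{T:Corals} contains that result and removes the
dependence on the basis constant.
\end{remark}

\begin{thebibliography}{BLMN05}

\bibitem[ADTT25]{ADTT25} D.\,J.~Altschuler, P.~Dodos, K.~Tikhomirov,
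K.~Tyros, A universal threshold for geometric embeddings of trees,
arXiv:2504.15212.

\bibitem[ABV98]{ABV98} J.~Arias-de-Reyna, K.~Ball, R.~Villa,
Concentration of the distance in finite-dimensional normed spaces,
{\it Mathematika} {\bf 45} (1998), 245--252.

\bibitem[Ass83]{Ass83} P.~Assouad, Plongements lipschitziens dans
$\mathbb{R}^n$, {\it Bull. Soc. Math. France} {\bf 111} (1983),
429--448.

\bibitem[BLMN05]{BLMN05} Y.~Bartal, N.~Linial, M.~Mendel, A.~Naor, On
metric Ramsey-type phenomena, {\it Ann. of Math.} {\bf 162} (2005),
643--709.

\bibitem[GNRS04]{GNRS04} A.~Gupta, I.~Newman, Y.~Rabinovich,
A.~Sinclair, Cuts, trees and $\ell_1$-embeddings of graphs,
{\it Combinatorica} {\bf 24} (2004), 233--269.

\bibitem[JL84]{JL84} W.\,B.~Johnson, J.~Lindenstrauss, Extensions of
Lipschitz mappings into a Hilbert space, {\it Contemp. Math.}
{\bf 26} (1984), 189--206.

\bibitem[LMN05]{LMN05} J.\,R.~Lee, M.~Mendel, A.~Naor, Metric
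structures in $L_1$: dimension, snowflakes, and average distortion,
{\it European J. Combin.} {\bf 26} (2005), 1180--1190.

\bibitem[Mil71]{Mil71} V.\,D.~Milman, A new proof of A.~Dvoretzky's
theorem on cross-sections of convex bodies, {\it Funktsional. Anal. i
Prilozhen.} {\bf 5} (1971), no.~4, 28--37.

\bibitem[NN12]{NN12} A.~Naor, O.~Neiman, Assouad's theorem with
dimension independent of the snowflaking, {\it Rev. Mat. Iberoam.}
{\bf 28} (2012), 1123--1142.

\bibitem[Ost14]{Ost14} M.\,I.~Ostrovskii, Metric characterizations of
superreflexivity in terms of word hyperbolic groups and finite
graphs, {\it Anal. Geom. Metr. Spaces} {\bf 2} (2014), 154--168.

\bibitem[OR16]{OR16} M.\,I.~Ostrovskii, B.~Randrianantoanina, Metric
spaces admitting low-distortion embeddings into all $n$-dimensional
Banach spaces, {\it Canad. J. Math.} {\bf 68} (2016), 876--907;
arXiv:1412.7670.

\bibitem[ST09]{ST09} S.\,J.~Szarek, N.~Tomczak-Jaegermann, On the
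nontrivial projection problem, {\it Adv. Math.} {\bf 221} (2009),
331--342.

\bibitem[Vos85]{Vos85} R.\,F.~Voss, Random fractal forgeries, in:
{\it Fundamental Algorithms for Computer Graphics} (R.\,A.~Earnshaw,
ed.), Springer, Berlin, 1985, 805--835.

\end{thebibliography}

\end{document}
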